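\documentclass{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\zfac}{\langle\langle \xi \rangle\rangle_\ell}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A Short Proof of Asymptotics and Scattering]{A Short Proof of Asymptotics and Scattering for Critically Weakly Hyperbolic and Singular Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the asymptotics and scattering theorem of Sabitbek and Shao for linear hyperbolic systems that degenerate and have Fuchsian coefficients at $t = 0$.
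The proof covers the full statement, including anisotropic degeneracies, Jordan blocks, resonances, and forcing terms.

The two higher-order diagonalization schemes of the original argument are replaced by one linear equation, which we solve approximately by a telescoping sum.
Both halves of the theorem then follow from one bound on a fundamental matrix.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns hyperbolic systems which, after a spatial Fourier transform, read
\begin{equation}
\label{eq.system} \partial_t U = \mc{A} ( t, \xi ) \, U + F ( t, \xi ) \text{,} \qquad U: ( 0, T ] \times \R^d \rightarrow \C^n \text{.}
\end{equation}
The characteristic speeds may degenerate at $t = 0$, and the lower-order terms may blow up like $t^{-1}$.
For a broad class of such systems, Sabitbek and Shao \cite[Theorem 2.26]{SS} found a renormalization $U_A$ of $U$ with two properties:
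\begin{itemize}
\item \emph{Asymptotics}: $U_A$ converges as $t \searrow 0$, and its limit is controlled by its value at any later time.

\item \emph{Scattering}: each prescribed limit comes from exactly one solution, which it controls.
\end{itemize}
Both estimates are uniform in $\xi$.
Our purpose is to prove this theorem more simply.

\subsection{Background and Motivations}

\subsubsection{A Model Equation}

The basic example is
\[
\partial_t^2 \phi - t^{ 2 \ell } \partial_x^2 \phi + c \, t^{ \ell - 1 } \partial_x \phi = 0 \text{,}
\]
whose Fourier transform reduces to a confluent hypergeometric equation in the variable $t^{ \ell + 1 } \xi$; see \cite{TT}.
Its solutions are described by Frobenius series where this variable is small, and by WKB series where it is large.
The powers in front of these series determine how many derivatives are lost at $t = 0$.
The coefficients of both series obey \emph{linear} recursions, and this is the feature that we carry over to general systems.

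\subsubsection{Zones and Diagonalization}

When there are no explicit solutions, the standard method is to divide the $( t, \xi )$-domain into zones and to diagonalize repeatedly at high frequencies; see \cite{Y, RY}.
This approach led to sharp regularity results for weakly hyperbolic equations and systems in \cite{DR, DW}.
For large-time problems, \cite{NW, W} treated the low-frequency zone as a Fuchsian system, using Levinson's theorem and further diagonalizations.
Anisotropic degeneracies were handled in \cite{Li}, in the setting of Kasner spacetimes.

The theorem of \cite{SS} brings these developments together, and its original proof is the only one we know.
That proof diagonalizes to high order both at low and at high frequencies.

\subsection{The Main Result}

\subsubsection{The Statement}

There is a rescaled time $z = \zfac \, t$ that divides the domain into a pseudodifferential zone $Z_P$, an intermediate zone $Z_I$, and a hyperbolic zone $Z_H$, on which $z$ is small, of unit size, and large, respectively.
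We call $Z_P$ and $Z_H$ the \emph{outer zones}.
On each of these, a given matrix $M$ puts the leading part of the system into normal form, and an explicit integrating factor $\mc{E}$ accounts for the Fuchsian part.
Informally, the result is as follows.

\begin{theorem}[Sabitbek--Shao]
On each outer zone there is a matrix $Q$, close to the identity and computable in finitely many steps, with the following property.
Set $W := \mc{E} Q M$ on the outer zones and $W := I$ on $Z_I$, and suppose $F_A := W F$ is integrable in time.
Then $U_A := W U$ has a limit $u_A$ as $t \searrow 0$ for every solution $U$ of \eqref{eq.system}, every $u_A$ arises from exactly one solution, and
\[
| u_A | \lesssim | U_A ( t ) | + \int_0^t | F_A | \, d \tau \text{,} \qquad | U_A ( t ) | \lesssim | u_A | + \int_0^t | F_A | \, d \tau \text{.}
\]
\end{theorem}

The precise version is Theorem \ref{thm.main}.
It holds both for the matrices $Q$ that we construct and for all those specified in \cite{SS}; see Section \ref{sec.compare}.
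No result of \cite{SS} is used in its proof.
We do not revisit the applications in \cite{SS}, nor the variant there for speeds that are not separated.

\subsubsection{Ideas of the Proof}

Write $\theta := t \partial_t$.
On an outer zone, the homogeneous system for $V := M U$ takes the form $\theta V = A V$.
As in \cite{SS}, we need $Q V$ to satisfy a simpler system, up to an error that is small enough to survive conjugation by $\mc{E}$.
Three changes shorten the argument.
\begin{itemize}
\item \emph{The simpler system is fixed in advance.}
In \cite[Lemmas 2.15 and 2.21]{SS}, its diagonal is corrected at every order.
This couples three sequences (transformations, corrections, and remainders) through quadratic terms.
We instead fix its coefficient matrix $\Lambda$, so that $Q$ need only be an approximate solution of the linear equation
\[
\mc{L} Q := \theta Q + Q A - \Lambda Q = 0 \text{.}
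\]
Up to an integrating factor, this is the adjoint system.
Its Frobenius series on $Z_P$ and its WKB series on $Z_H$ both telescope, leaving a single error term.

\item \emph{Jordan blocks are conjugated away.}
If $J$ is nilpotent, then conjugation by $z^J$ costs less than any power of $z$.
This observation replaces the logarithmic symbol classes, the nested induction over matrix entries, and the block computations of \cite[Lemmas 2.14, 2.18, and 2.19]{SS}.

\item \emph{Only a fundamental matrix $\Phi$ is estimated.}
We show that $W \Phi$ and its inverse are bounded and converge at $t = 0$.
Variation of constants then gives existence, uniqueness, and both inequalities together.
There are no inhomogeneous estimates to prove in each zone and then chain in both directions of time.
\end{itemize}

\begin{remark}
The individual tools are classical.
For Frobenius and WKB series, see \cite{CL, Lax}.
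Choosing the endpoint of integration entry by entry, as we do in Lemma \ref{thm.p}, is the device behind Levinson's theorem \cite{Lev}.
Treating a conjugating matrix as the solution of a linear equation, and giving up a little decay for uniformity in parameters, is familiar from the conjugation lemma of \cite{MZ}.
A factorization of the fundamental matrix similar to Proposition \ref{thm.fund} appears, for the hyperbolic zone, in \cite[Section 3.3]{W}.
The setting and the form of $W$ are due to \cite{SS}.
\end{remark}

\subsection{Notations}

\begin{itemize}
\item $| \cdot |$ is the Euclidean norm on vectors and the operator norm on matrices, and $\langle s \rangle := ( 1 + | s |^2 )^{ 1/2 }$.

\item $\dg X$ is the diagonal part of a matrix $X$, and $\imath$ is the imaginary unit.

\item $\theta := t \partial_t$, taken at fixed $\xi$. The variable $\xi$ is often omitted.

\item Constants in $\lesssim$, $\gtrsim$, and $\simeq$ never depend on $t$, $\xi$, the data, or $F$.
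\end{itemize}

\section{General Hyperbolic Systems}

We first record the hypotheses, then construct $Q$ on each outer zone, and finally prove the theorem.

\subsection{Preliminaries}

\subsubsection{The Setting}

\begin{assumption} \label{ass.general}
Let $T > 0$, let $\ell_1, \dots, \ell_d > -1$, and set $\ell_\ast := \min_i \ell_i$.
Let $\lambda_{ij}: ( 0, T ] \rightarrow \R$ be smooth, with $\theta^k \lambda_{ij}$ bounded for each $k \geq 0$, and suppose that
\begin{equation}
\label{eq.H} \mf{H}^2 := \sum_{ i, j = 1 }^d t^{ \ell_i + \ell_j } \lambda_{ij} (t) \, \xi_i \xi_j \gtrsim \sum_{ i = 1 }^d t^{ 2 \ell_i } \xi_i^2 \text{.}
\end{equation}
We write $h := t \mf{H} \geq 0$.
The functions $\mc{A}$ and $F$ in \eqref{eq.system} are continuous in $t \in ( 0, T ]$.
\end{assumption}

\begin{definition} \label{def.zones}
Set
\[
\zfac := \max_{ 1 \leq i \leq d } \langle \xi_i \rangle^\frac{1}{ \ell_i + 1 } \text{,} \qquad z := \zfac \, t \text{,} \qquad w := \min ( z, z^{-1} ) \text{.}
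\]
For $0 < \rho_0 \leq \frac{1}{2} \min ( T, T^{-1} )$, the \emph{zones} are the following subsets of $( 0, T ] \times \R^d$:
\[
Z_P := \{ z \leq \rho_0 \} \text{,} \qquad Z_I := \{ \rho_0 \leq z \leq \rho_0^{-1} \} \text{,} \qquad Z_H := \{ z \geq \rho_0^{-1} \} \text{.}
\]
On a given zone, $\mc{S}^a$ is the class of scalar or matrix functions $f$ that are smooth in $t$ and satisfy $| \theta^k f | \lesssim_k z^a$ for all $k \geq 0$.
\end{definition}

Note that $\theta = z \partial_z$, that $\theta \mc{S}^a \subseteq \mc{S}^a$, and that $\mc{S}^a \mc{S}^b \subseteq \mc{S}^{ a + b }$.

\begin{assumption} \label{ass.zones}
On $Z_I$, the matrix $t \mc{A}$ is bounded.
On each outer zone, there is an invertible matrix $M$, with $M, M^{-1} \in \mc{S}^0$, such that $A := t M \mc{A} M^{-1} + ( \theta M ) M^{-1}$ has the following form:
\begin{itemize}
\item On $Z_P$,
\[
A = B_P + z R_P \text{,}
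\]
where $B_P = B_P ( \xi )$ is bounded and in Jordan normal form, and $R_P \in \mc{S}^{ a_P }$ with $a_P > -1$.

\item On $Z_H$,
\[
A = \imath h D_H + B_H + z R_H \text{,}
\]
where $D_H, B_H \in \mc{S}^0$ and $R_H \in \mc{S}^{ a_H }$ with $a_H < -1$.
Moreover, $D_H$ is real and diagonal, and $| D_{ H, ii } - D_{ H, jj } | \gtrsim 1$ whenever $i \neq j$.
\end{itemize}
\end{assumption}

\begin{remark}
The hypotheses of \cite[Theorem 2.26]{SS} imply ours, once the identities there are multiplied by $t$.
The powers of $\log z$ that \cite{SS} allows in the bounds for $R_P$ are absorbed by lowering $a_P$ slightly.
We do not need $B_H$ to be independent of $| \xi |$.
\end{remark}

We are free to decrease $\rho_0$.
Indeed, the outer zones then shrink, and on the strips added to $Z_I$, the matrix $t \mc{A} = M^{-1} ( A M - \theta M )$ is bounded because $h \lesssim \sum_i z^{ \ell_i + 1 }$.

We use the Jordan form only through the matrix $J := B_P - \dg B_P$, which is bounded, nilpotent, and commutes with $\dg B_P$.
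As $z^{ \pm J }$ are polynomials in $\log z$ of degree less than $n$ with bounded coefficients, we have on $Z_P$, for all matrices $X$ and all $\delta > 0$,
\begin{equation}
\label{eq.jordan} | z^{ \pm J } X z^{ \mp J } | \lesssim_\delta z^{ - \delta } | X | \text{.}
\end{equation}

\subsubsection{The Linear Equation}

On the outer zones, define
\[
\mc{L} Q := \theta Q + Q A - \Lambda Q \text{,} \qquad \Lambda := \begin{cases} B_P & \text{on } Z_P \text{,} \\ \dg A & \text{on } Z_H \text{.} \end{cases}
\]
The accuracy to which we must solve $\mc{L} Q = 0$ is set by the finite, nonnegative numbers
\[
\beta_P := \sup_{ Z_P } \max_{ i, j } \re ( B_{ P, ii } - B_{ P, jj } ) \text{,} \qquad \beta_H := \sup_{ Z_H } \max_{ i, j } \re ( B_{ H, ii } - B_{ H, jj } ) \text{.}
\]
We drop the subscripts $P$ and $H$ in statements that apply to both zones.

\begin{definition} \label{def.adm}
A matrix function $Q$ on an outer zone, of class $C^1$ in $t$, is \emph{admissible} if there are $\varepsilon > 0$ and a diagonal matrix function $\Delta$ such that
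\begin{equation}
\label{eq.adm} | Q - I | + | \Delta | \lesssim w^\varepsilon \text{,} \qquad | \mc{L} Q - \Delta Q | \lesssim w^{ \beta + \varepsilon } \text{.}
\end{equation}
\end{definition}

Our own matrices will have $\Delta = 0$; we allow $\Delta$ only to include those of \cite{SS}.
On both zones, we will split $\mc{L} = \mc{L}_0 + \mc{L}_1$, with $\mc{L}_0 I = 0$, and solve
\begin{equation}
\label{eq.rec} N_0 := I \text{,} \qquad \mc{L}_0 N_k = - \mc{L}_1 N_{ k - 1 } \text{,} \qquad k \geq 1 \text{.}
\end{equation}
By linearity, the error of each partial sum is then a single term:
\begin{equation}
\label{eq.tele} Q^{ (m) } := N_0 + \dots + N_m \text{,} \qquad \mc{L} Q^{ (m) } = \mc{L}_1 N_m \text{.}
\end{equation}

\subsection{The Pseudodifferential Zone}

On $Z_P$, we take
\[
\mc{L}_0 N := \theta N + [ N, B_P ] \text{,} \qquad \mc{L}_1 N := z N R_P \text{.}
\]

\begin{lemma} \label{thm.p}
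Let $0 < \kappa < a_P + 1$.
Then \eqref{eq.rec} has a solution on $Z_P$ with $N_k \in \mc{S}^{ k \kappa }$ for all $k$.
The sum $Q^{ (m) }$ is admissible whenever $( m + 1 ) \kappa > \beta_P$.
\end{lemma}

\begin{proof}
Let $3 \delta := a_P + 1 - \kappa$, and suppose $N_{ k - 1 } \in \mc{S}^{ ( k - 1 ) \kappa }$, so that $Y := - \mc{L}_1 N_{ k - 1 } \in \mc{S}^{ k \kappa + 3 \delta }$.
Write $N_k = z^J X z^{ -J }$ and $G := z^{ -J } Y z^J$.
Then $| G | \lesssim z^{ k \kappa + 2 \delta }$ by \eqref{eq.jordan}, and $\mc{L}_0 N_k = Y$ becomes $\theta X + [ X, \dg B_P ] = G$.
This is a family of uncoupled scalar equations,
\[
\theta X_{ij} + q X_{ij} = G_{ij} \text{,} \qquad q := B_{ P, jj } - B_{ P, ii } \text{.}
\]
For each $i$, $j$, and $\xi$, we set $\nu := \re q + k \kappa + \delta$ and choose the solution
\begin{equation}
\label{eq.X} X_{ij} (z) := \int_{ z_0 }^z \Big( \frac{ \zeta }{ z } \Big)^q G_{ij} ( \zeta ) \, \frac{ d \zeta }{ \zeta } \text{,} \qquad z_0 := \begin{cases} 0 & \nu \geq 0 \text{,} \\ \rho_0 & \nu < 0 \text{.} \end{cases}
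\end{equation}
In either case, $( \zeta / z )^\nu \leq 1$ on the interval of integration, so
\begin{equation}
\label{eq.X_est} | X_{ij} | \lesssim z^{ k \kappa + \delta } \bigg| \int_{ z_0 }^z \Big( \frac{ \zeta }{ z } \Big)^\nu \zeta^\delta \, \frac{ d \zeta }{ \zeta } \bigg| \leq \delta^{-1} z^{ k \kappa + \delta } \text{.}
\end{equation}
Using \eqref{eq.jordan} again, we get $| N_k | \lesssim z^{ k \kappa }$.
Applying $\theta$ repeatedly to the equation $\theta N_k = Y - [ N_k, B_P ]$ gives the same bound for all derivatives, so $N_k \in \mc{S}^{ k \kappa }$.

Finally, $| Q^{ (m) } - I | \lesssim z^\kappa$, while $| \mc{L} Q^{ (m) } | \lesssim z^{ ( m + 1 ) \kappa }$ by \eqref{eq.tele}.
\end{proof}

\subsection{The Hyperbolic Zone}

On $Z_H$, we set $K := B_H + z R_H \in \mc{S}^0$ and take
\[
\mc{L}_0 N := \imath h \, [ N, D_H ] \text{,} \qquad \mc{L}_1 N := \theta N + N K - ( \dg K ) N \text{.}
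\]
Note that $\mc{L}_1$ preserves every class $\mc{S}^a$.

\begin{lemma} \label{thm.h}
Let $\sigma := \ell_\ast + 1$.
Then \eqref{eq.rec} has a solution on $Z_H$ with $N_k \in \mc{S}^{ - k \sigma }$ for all $k$.
The sum $Q^{ (m) }$ is admissible whenever $m \sigma > \beta_H$.
\end{lemma}

\begin{proof}
We first check that $h^{-1} \in \mc{S}^{ - \sigma }$.
Let $j$ attain the maximum that defines $\zfac$.
On $Z_H$, we have $\zfac \geq ( T \rho_0 )^{-1} \geq 2$, so $| \xi_j | \gtrsim \langle \xi_j \rangle$, and \eqref{eq.H} gives
\[
h \gtrsim t^{ \ell_j + 1 } \langle \xi_j \rangle = z^{ \ell_j + 1 } \geq z^\sigma \text{.}
\]
Also, $| \theta^k ( h^2 ) | \lesssim_k \sum_i t^{ 2 \ell_i + 2 } \xi_i^2 \lesssim h^2$, so the chain rule yields $| \theta^k ( h^{-1} ) | \lesssim_k h^{-1} \lesssim z^{ - \sigma }$.

We now construct $N_k \in \mc{S}^{ - k \sigma }$ with the additional property $\dg ( \mc{L}_1 N_k ) = 0$.
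This property holds for $N_0$, since $\mc{L}_1 I = K - \dg K$.
Given $N_{ k - 1 }$, we set $N_k := X + \Gamma$, where
\[
X_{ii} := 0 \text{,} \qquad X_{ij} := \frac{ ( \mc{L}_1 N_{ k - 1 } )_{ij} }{ \imath h \, ( D_{ H, ii } - D_{ H, jj } ) } \quad ( i \neq j ) \text{,} \qquad \Gamma (t) := \int_t^T \dg ( X K ) ( \tau ) \, \frac{ d \tau }{ \tau } \text{.}
\]
As the entries of $D_H$ are separated, $X \in \mc{S}^{ - k \sigma }$.
The same is true of $\Gamma$, because $\theta \Gamma = - \dg ( X K )$ and $| \Gamma | \lesssim \int_z^\infty \zeta^{ - k \sigma - 1 } \, d \zeta$.
Since $\Gamma$ is diagonal and $\mc{L}_1 N_{ k - 1 }$ has zero diagonal, we obtain
\[
\mc{L}_0 N_k = \mc{L}_0 X = - \mc{L}_1 N_{ k - 1 } \text{,} \qquad \dg ( \mc{L}_1 N_k ) = \dg ( X K ) + \theta \Gamma = 0 \text{,}
\]
which closes the induction.

Finally, $| Q^{ (m) } - I | \lesssim z^{ - \sigma }$, while $| \mc{L} Q^{ (m) } | \lesssim z^{ - m \sigma }$ by \eqref{eq.tele}.
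\end{proof}

\subsection{Scattering and Asymptotics}

\subsubsection{The Fundamental Matrix}

Fix any admissible $Q$ on each outer zone, and decrease $\rho_0$ until $| Q - I | \leq \frac{1}{2}$ on both.
Following \cite{SS}, define the integrating factors
\[
\mc{E}_P := z^{ - B_P } \text{,} \qquad \mc{E}_H := \exp \bigg( - \int_{ \rho_0^{-1} \zfac^{-1} }^t \dg B_H ( \tau, \xi ) \, \frac{ d \tau }{ \tau } \bigg) \text{,}
\]
and the renormalized quantities
\begin{equation}
\label{eq.W} U_A := W U \text{,} \qquad F_A := W F \text{,} \qquad W := \begin{cases} I & \text{on } Z_I \text{,} \\ \mc{E} Q M & \text{elsewhere.} \end{cases}
\end{equation}
For each $\xi$, let $\Phi$ be the solution of $\partial_t \Phi = \mc{A} \Phi$ on $( 0, T ]$ that equals $I$ at $z = \rho_0$.

\begin{proposition} \label{thm.fund}
The matrix $\Psi := W \Phi$ has a limit $\Psi (0)$ as $t \searrow 0$, and
\begin{equation}
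\label{eq.fund} | \Psi (t) \, v | \simeq | v | \text{,} \qquad 0 \leq t \leq T \text{,} \quad \xi \in \R^d \text{,} \quad v \in \C^n \text{.}
\end{equation}
\end{proposition}

\begin{proof}
On an outer zone, $\theta ( M \Phi ) = A M \Phi$, and hence
\[
\theta ( Q M \Phi ) = \big( \Lambda + ( \mc{L} Q ) Q^{-1} \big) \, Q M \Phi \text{.}
\]
Since $\mc{E}$ commutes with $\Lambda$, it follows that in the interior of each zone,
\begin{equation}
\label{eq.Psi} ( \theta \Psi ) \Psi^{-1} = \begin{cases} S & \text{on } Z_P \text{,} \\ t \mc{A} & \text{on } Z_I \text{,} \\ \imath h D_H + z \dg R_H + S & \text{on } Z_H \text{,} \end{cases} \qquad S := \mc{E} \big[ \Delta + ( \mc{L} Q - \Delta Q ) Q^{-1} \big] \mc{E}^{-1} \text{.}
\end{equation}
To estimate $S$, write $\mc{E}_P = z^{ -J } E$ and $\mc{E}_H = E$.
In both cases $E$ is diagonal, and $| E_{ii} / E_{jj} | \leq w^{ - \beta }$ by the definition of $\beta$.
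Thus conjugation by $E$ fixes $\Delta$, and it enlarges the entries of any other matrix by at most $w^{ - \beta }$.
By \eqref{eq.adm}, and by \eqref{eq.jordan} with $\delta = \varepsilon / 2$, we conclude that $| S | \lesssim w^{ \varepsilon / 2 }$.

Therefore, apart from the skew-Hermitian term $\imath h D_H$, the matrix $( \theta \Psi ) \Psi^{-1}$ is $O ( w^\gamma )$ on all three zones, for some $\gamma > 0$.
For $v \neq 0$, this gives
\[
\big| \theta \log | \Psi v | \big| \lesssim w^\gamma \text{,} \qquad \text{where} \quad \int_0^T w^\gamma \, \frac{ d t }{ t } \leq \int_0^\infty \min ( z, z^{-1} )^\gamma \, \frac{ d z }{ z } = \frac{2}{ \gamma } \text{.}
\]
The jumps of $\log | \Psi v |$ at $z = \rho_0$ and $z = \rho_0^{-1}$ are uniformly bounded, since $\mc{E}$, $Q$, $M$, and their inverses are uniformly bounded there.
So $\log | \Psi v |$ has uniformly bounded total variation on $( 0, T ]$.
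As it equals $\log | v |$ at $z = \rho_0$, we obtain \eqref{eq.fund} for $t > 0$.

On $Z_P$, \eqref{eq.Psi} now gives $| \partial_t \Psi | \lesssim t^{-1} z^\gamma$, which is integrable.
Hence $\Psi (0)$ exists, and \eqref{eq.fund} passes to the limit.
\end{proof}

\subsubsection{The Main Theorem}

\begin{theorem} \label{thm.main}
Suppose Assumptions \ref{ass.general} and \ref{ass.zones} hold, and let $m_P \geq 0$ and $m_H \geq 1$ be integers with
\begin{equation}
\label{eq.m} ( m_P + 1 ) ( a_P + 1 ) > \beta_P \text{,} \qquad m_H ( \ell_\ast + 1 ) > \beta_H \text{.}
\end{equation}
Then the sums $Q^{ ( m_P ) }$ on $Z_P$ (for $\kappa$ close enough to $a_P + 1$) and $Q^{ ( m_H ) }$ on $Z_H$ are admissible.
Define $U_A$ and $F_A$ by \eqref{eq.W}, using these or any other admissible matrices, with $\rho_0$ sufficiently small.
\begin{itemize}
\item \emph{Asymptotics:} For every $u: \R^d \rightarrow \C^n$, exactly one solution $U$ of \eqref{eq.system} has $U ( T, \cdot ) = u$.
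If
\begin{equation}
\label{eq.F} \int_0^T | F_A ( \tau, \xi ) | \, d \tau < \infty \text{,} \qquad \xi \in \R^d \text{,}
\end{equation}
then the finite limit
\begin{equation}
\label{eq.limit} u_A ( \xi ) = \lim_{ t \searrow 0 } U_A ( t, \xi )
\end{equation}
exists for each $\xi \in \R^d$, and for all $t_0 \in ( 0, T ]$,
\begin{equation}
\label{eq.asymp} | u_A ( \xi ) | \lesssim | U_A ( t_0, \xi ) | + \int_0^{ t_0 } | F_A ( \tau, \xi ) | \, d \tau \text{.}
\end{equation}

\item \emph{Scattering:} If \eqref{eq.F} holds, then for every $u_A: \R^d \rightarrow \C^n$, exactly one solution $U$ of \eqref{eq.system} satisfies \eqref{eq.limit} for each $\xi \in \R^d$.
For all $t_0 \in ( 0, T ]$, this solution obeys
\begin{equation}
\label{eq.scatter} | U_A ( t_0, \xi ) | \lesssim | u_A ( \xi ) | + \int_0^{ t_0 } | F_A ( \tau, \xi ) | \, d \tau \text{.}
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
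Admissibility follows from Lemmas \ref{thm.p} and \ref{thm.h}.
Fix $\xi$.
Then \eqref{eq.system} is a linear ordinary differential equation with continuous coefficients, so data at $t = T$ determine a unique solution.

Assume \eqref{eq.F}.
By \eqref{eq.fund}, the function $\Phi^{-1} F = \Psi^{-1} F_A$ is integrable on $( 0, T ]$.
Variation of constants therefore puts the solutions of \eqref{eq.system} in bijection with the vectors $v \in \C^n$, through
\[
U_A (t) = \Psi (t) \bigg[ v + \int_0^t \Psi ( \tau )^{-1} F_A ( \tau ) \, d \tau \bigg] \text{.}
\]
As $t \searrow 0$, this tends to $u_A = \Psi (0) \, v$.
Since $\Psi (0)$ is invertible by \eqref{eq.fund}, every $u_A$ is attained by exactly one solution.
Lastly, \eqref{eq.fund} gives
\[
| u_A | \simeq | v | \text{,} \qquad | U_A ( t_0 ) | \simeq \bigg| v + \int_0^{ t_0 } \Psi^{-1} F_A \, d \tau \bigg| \text{,} \qquad | \Psi^{-1} F_A | \simeq | F_A | \text{,}
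\]
and both \eqref{eq.asymp} and \eqref{eq.scatter} follow from the triangle inequality.
\end{proof}

\subsubsection{Relation to the Original Statement} \label{sec.compare}

The proof is now complete.
The following remarks only match its objects with those of \cite{SS}.

\begin{remark}
The unknown in \cite[Theorem 2.26]{SS} is \eqref{eq.W}, with matrices $Q_P^{ (m) }$ and $Q_H^{ (m) }$ that are specified by the properties listed in \cite[Lemmas 2.15 and 2.21]{SS}.
In the notation used there, these properties say that $\mc{L} Q - \Delta Q = z R^{ (m) }$, where
\[
\Delta = z \sum_{ k = 1 }^m D_P^{ (k) } \text{ on } Z_P \text{,} \qquad \Delta = z \sum_{ k = 2 }^m D_H^{ (k) } \text{ on } Z_H \text{.}
\]
They also say that $Q - I$ and $\Delta$ are bounded by a positive power of $w$, and that
\[
| z R_P^{ (m) } | \lesssim w^{ ( m + 1 ) ( a_P + 1 ) } ( 1 + | \log w | )^p \text{,} \qquad | z R_H^{ (m) } | \lesssim w^{ m ( \ell_\ast + 1 ) } \text{.}
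\]
Under \eqref{eq.m}, any such matrices are admissible, so Theorem \ref{thm.main} applies to the same $U_A$ as in \cite{SS}.
Conversely, our sums satisfy the identities and bounds of those two lemmas, with $a_P$ lowered to $\kappa - 1$, and with every diagonal correction other than $D_H^{ (1) } = z^{-1} \dg K$ equal to zero.
\end{remark}

\begin{remark}
The arbitrarily small loss from $a_P + 1$ to $\kappa$ cannot be avoided when $B_P ( \xi )$ approaches a resonance.
For instance, take $a_P = 0$ and
\[
B_P = \begin{bmatrix} b & 0 \\ 0 & 0 \end{bmatrix} \text{,} \qquad R_P = \begin{bmatrix} 0 & 1 \\ 0 & 0 \end{bmatrix} \text{,} \qquad b := 1 - \langle \xi \rangle^{-1} \text{.}
\]
Both here and in \cite{SS}, the $( 1, 2 )$-entry $y$ of the first corrector solves $\theta y - b y = - z$, so that $y = - \langle \xi \rangle z + c ( \xi ) z^b$.
A bound $| y | \leq C z ( 1 + | \log z | )^p$ forces $c = 0$, and then $C$ cannot be independent of $\xi$.
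Thus \cite[Lemma 2.14]{SS} needs the same small loss if $B_P$ varies with $\xi$.
This does not affect the applications in \cite{SS}, where $B_P$ is constant.
\end{remark}

\begin{remark}
Symbols in \cite{SS} are also continuous in $\xi$, which we never needed.
The only discontinuity that our construction introduces is the change of endpoint in \eqref{eq.X}, and it is easily removed.
For $- \delta / 2 \leq \nu \leq 0$, both endpoints give \eqref{eq.X_est}, up to a factor of $2$.
On this range, one can pass from one solution to the other by a convex combination whose weights are continuous in $\nu$.
\end{remark}

\end{document}
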